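\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{as}{Assumption}[section]
\newtheorem{de}{Definition}[section]
\newcommand{\PP}{{\bf P}}
\newcommand{\EE}{{\bf E}}
\newcommand{\X}{{\cal X}}
\begin{document}

\begin{center}
{\Large \bf A short proof of the ``$\log n$'' asymptotics for the largest
component in inhomogeneous random graphs.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Turova proved that the largest component of a subcritical inhomogeneous random
graph has size $(1+o_P(1))\log n/\log r_\kappa$, where $r_\kappa$ is the radius
of convergence of the generating function for the progeny of the associated
branching process. We give a short, self-contained proof, which also removes the
assumption that the kernel is bounded, or monotone and dominated by a product.
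For the upper bound we use a fractional power of the generating function as a
supersolution on the graph itself. For the lower bound we join pieces of one
fixed size end to end.
\end{abstract}

\section{Introduction.}

\subsection{Inhomogeneous random graphs.}

We work with the model $G^{\cal V}(n,\kappa)$ of Bollob\'as, Janson and Riordan
\cite{BJR}. Let $\mu$ be a Borel probability measure on a separable metric space
$S$, and let $\kappa\in L^1(\mu\times\mu)$ be a symmetric function with values in
$[0,\infty)$. The vertices $1,\ldots,n$ carry types $x_1,\ldots,x_n\in S$, which
may be random and may depend on $n$, such that
\begin{equation}\label{set}
\frac{\#\{i:x_i\in A\}}{n}\stackrel{P}{\rightarrow}\mu(A)
\end{equation}
for each $\mu$-continuity set $A$. Given the types, the edges $ij$ are present
independently, with probabilities
\[
p_{ij}=\min\{\kappa(x_i,x_j)/n,\,1\}.
\]
Write $C_1$ for the number of vertices in the largest component. Its behaviour
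is governed by the operator
\[
T[f](x)=\int_S\kappa(x,y)f(y)\,d\mu(y),\qquad
\|T\|=\sup\{\|T[f]\|_2: f\geq0,\ \|f\|_2\leq1\},
\]
and by the following branching process.

\begin{de}
The process $B_\kappa(x)$ starts from one particle of type $x$. Independently for
different particles, the children of a particle of type $u$ form a Poisson
process on $S$ with intensity $\kappa(u,y)\,d\mu(y)$. The total number of
particles, including the first one, is denoted by $\X(x)\in\{1,2,\ldots,\infty\}$.
\end{de}

For graphical kernels, a giant component exists exactly when $\|T\|>1$, while
$C_1=O(\log n)$ with high probability if $\|T\|<1$ and $\kappa$ is bounded
\cite[Theorems 3.1 and 3.12]{BJR}. With heavy-tailed degrees, subcritical
components can have polynomial size \cite{J}. For $\kappa\equiv c<1$, Erd\H{o}s
and R\'enyi \cite{ER} found the limit $1/(c-1-\log c)$ of $C_1/\log n$. Turova
identified the limit first for kernels of rank 1 \cite{T1}, and then for a wider
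class \cite{T2}. Our purpose is to give a simpler proof of the main theorem of
\cite{T2}. All theorem numbers from, and comparisons with, \cite{T2} refer to its
arXiv version; we have not seen the full text of the journal version.

\subsection{Results.}

For $z\geq1$ put $h_z(x)=\EE z^{\X(x)}$, with $1^\infty=1$, and define
\[
r_\kappa=\sup\Big\{z\geq1:\int_S h_z\,d\mu<\infty\Big\}.
\]
Let $\psi(x)=\|\kappa(x,\cdot)\|_2$. The moment condition of \cite{T2} is
\begin{equation}\label{exp}
\int_S e^{a\psi}\,d\mu<\infty\quad\mbox{for some }a>0.
\end{equation}

\begin{theo}\label{TA}
(i) If $r_\kappa>1$, then $\|T\|\leq1/r_\kappa$. In particular, $r_\kappa=1$
whenever $\|T\|\geq1$.

\noindent
(ii) If $\|T\|<1$ and (\ref{exp}) holds, then $r_\kappa>1$.
\end{theo}

For the graph we make the same assumption on the types as \cite{T2}. Write
$N_x=\#\{i:x_i=x\}$.

\begin{as}\label{A}
The type space is a subset of $\{1,2,\ldots\}$, and for all $\varepsilon,q>0$
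the event
\begin{equation}\label{Bn}
{\cal B}_n=\Big\{\frac{N_x}{n}\leq\big(1+\varepsilon e^{qT[1](x)}\big)\mu(x)
\ \mbox{ for all }x\in S\Big\}
\end{equation}
has probability tending to one. (The bound is read as $0$ when $\mu(x)=0$.)
\end{as}

\begin{theo}\label{TB}
Let $\inf_{x,y}\kappa(x,y)>0$ and let Assumption \ref{A} hold. Then
\begin{equation}\label{main}
\frac{C_1}{\log n}\stackrel{P}{\rightarrow}\frac{1}{\log r_\kappa},
\end{equation}
where the limit is $\infty$ if $r_\kappa=1$. If (\ref{exp}) also holds, then
$r_\kappa>1$ for $\|T\|<1$, and $r_\kappa=1$ for $\|T\|\geq1$.
\end{theo}

This contains Theorem 1.3 of \cite{T2}, where $\inf\kappa>0$ is a standing
assumption. That theorem requires in addition that $\kappa$ be either bounded, or
non-decreasing in both arguments with $\kappa(x,y)\leq c_1T[1](x)T[1](y)$. It is
suggested in \cite{T2} that these conditions can be relaxed, and we do not use
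them. Nor do we need (\ref{exp}) for the convergence (\ref{main}).

The proof in \cite{T2} compares the exploration of a component, over order
$\log n$ steps, with a larger and a smaller branching process. It then shows that
the radii of convergence of both approach $r_\kappa$. We need neither continuity
result. The upper bound comes from an inequality for $h_z^\theta$, $\theta<1$,
with the original kernel. The lower bound uses Poisson approximation only for a
bounded number of steps, and the tail of $\X$ only at one point. It also covers
the case $\|T\|\geq1$ without a separate argument.

Several ingredients have precedents. Comparison of components with branching
processes goes back to Karp \cite{K}, and the local approximation in
Lemma \ref{Lblock} is the standard one for this model \cite{BJR}.
Lemma \ref{Lgen} is classical. It and the use of an exponential supersolution
appear in \cite{T2}; see also Hu and Sun \cite[Theorem 5.1]{HS}. We build the
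supersolution from a Neumann series instead of an eigenfunction. Such series
describe the susceptibility in \cite{JR}, and serve as weights for subcritical
percolation in \cite{CMW}. Theorem \ref{TA}(i) is an application of Schur's test.
Joining pieces of fixed size is the idea behind the supermultiplicativity of
cluster size probabilities in lattice percolation, due to Kunz and Souillard
\cite{KS}. No result of these papers is used in the proofs below.

\section{The generating functions for the progeny and for a component.}

Both generating functions are bounded by supersolutions of the same kind of
equation. Functions on $S$ may take the value $\infty$.

\begin{lem}\label{Lgen}
Let $z>1$. Then
\begin{equation}\label{fix}
h_z=ze^{T[h_z-1]}.
\end{equation}
Moreover, if $f\geq1$ and $ze^{T[f-1]}\leq f$, then $h_z\leq f$.
\end{lem}

\begin{proof}
Let $g_m(x)$ be the generating function, at $z$, of the number of particles in
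generations $0,\ldots,m-1$ of $B_\kappa(x)$. Then $g_0=1$ and $g_m\uparrow h_z$.
Conditioning on the Poisson process of children of the first particle gives
$g_{m+1}=ze^{T[g_m-1]}$. Monotone convergence yields (\ref{fix}), and induction
yields $g_m\leq f$ for all $m$.
\end{proof}

For $A\subseteq U\subseteq\{1,\ldots,n\}$, let $C_U(A)$ be the union of the
components meeting $A$ in the subgraph induced by $U$. Let $C(i)$ be the
component of $i$ in the whole graph.

\begin{lem}\label{Lgraph}
Fix the types. Suppose that the real numbers $s,f_1,\ldots,f_n\geq1$ satisfy
\begin{equation}\label{super}
s\exp\Big\{\sum_{j\neq i}p_{ij}(f_j-1)\Big\}\leq f_i,\qquad i=1,\ldots,n.
\end{equation}
Then $\EE s^{|C(i)|}\leq f_i$ for every $i$.
\end{lem}

\begin{proof}
We show by induction on $|U|$ that $\EE s^{|C_U(A)|}\leq\prod_{j\in A}f_j$ for
all $A\subseteq U$. This is trivial for $A=\emptyset$. Otherwise pick $i\in A$,
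and let $\Gamma$ be the set of its neighbours in $U\setminus A$. Then
\[
|C_U(A)|=1+\big|C_{U\setminus\{i\}}\big((A\setminus\{i\})\cup\Gamma\big)\big|,
\]
and $\Gamma$ is independent of the subgraph induced by $U\setminus\{i\}$.
Conditioning on $\Gamma$ and using the induction hypothesis, we get
\[
\EE s^{|C_U(A)|}\leq s\prod_{j\in A\setminus\{i\}}f_j
\prod_{j\in U\setminus A}\big(1+p_{ij}(f_j-1)\big)\leq\prod_{j\in A}f_j,
\]
where the last step follows from $1+t\leq e^t$ and (\ref{super}).
\end{proof}

\section{Proofs of the main results.}

\subsection{Proof of Theorem \ref{TA}.}

$(i)$ Let $1<z<r_\kappa$ and $g=h_z-1$, so that $0<g<\infty$ almost everywhere.
By (\ref{fix}),
\[
T[g]=\log(h_z/z)\leq h_z/z-1\leq g/z.
\]
For $f\geq0$ the Cauchy--Schwarz inequality gives $T[f]^2\leq T[g]\,T[f^2/g]$.
Hence, by the symmetry of $\kappa$,
\[
\|T[f]\|_2^2\leq\frac1z\int_S g\,T[f^2/g]\,d\mu
=\frac1z\int_S\frac{f^2}{g}\,T[g]\,d\mu\leq\frac{\|f\|_2^2}{z^2}.
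\]
Thus $\|T\|\leq1/z$, and we let $z\uparrow r_\kappa$.

\medskip

$(ii)$ Since $\psi\in L^2$ and $\|T\|<1$, the function
$\phi=\sum_{j\geq0}T^j[1+\psi]$ lies in $L^2$. It satisfies
\[
\phi=1+\psi+T[\phi].
\]
By Cauchy--Schwarz, $T[f]\leq\|f\|_2\,\psi$ for $f\geq0$. In particular
$\phi\leq1+(1+\|\phi\|_2)\psi$, so (\ref{exp}) gives $e^{t\phi}\in L^2$ for some
$t>0$. For $0<\varepsilon\leq t$ we have
\[
R:=\sum_{j\geq2}\frac{(\varepsilon\phi)^j}{j!}\leq(\varepsilon/t)^2e^{t\phi}.
\]
Fix $\varepsilon$ so small that $\|R\|_2\leq\varepsilon$. Then
\[
\varepsilon+T[e^{\varepsilon\phi}-1]=\varepsilon+\varepsilon T[\phi]+T[R]
\leq\varepsilon\big(1+T[\phi]+\psi\big)=\varepsilon\phi.
\]
Lemma \ref{Lgen} with $z=e^\varepsilon$ gives $h_z\leq e^{\varepsilon\phi}\in L^1$.
Therefore $r_\kappa\geq e^\varepsilon>1$. \hfill$\Box$

\subsection{Proof of Theorem \ref{TB}.}

From now on the hypotheses of Theorem \ref{TB} are in force. Note that
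$r_\kappa<\infty$ by Theorem \ref{TA}(i), because $\|T\|\geq\inf\kappa>0$.

\subsubsection{The upper bound.}

\begin{theo}\label{Tub}
If $r_\kappa>1$ and $\alpha>1/\log r_\kappa$, then
$\PP\{C_1\geq\alpha\log n\}\rightarrow0$.
\end{theo}

\begin{proof}
Choose $1<z<r_\kappa$ and $0<\theta<1$ with $\alpha\theta\log z>1$, and write
$h=h_z$. Then $h$ is integrable, so it is finite at every type of positive mass.
Take the event ${\cal B}_n$ of (\ref{Bn}) with
\[
\varepsilon=\theta-\frac{z^\theta-1}{z-1}>0,\qquad q=(1-\theta)(z-1).
\]
Since $h\geq z$, the concavity of $t\mapsto t^\theta$ gives
\[
h^\theta-1\leq\frac{z^\theta-1}{z-1}\,(h-1)=(\theta-\varepsilon)(h-1).
\]
By (\ref{fix}) we also have $h\geq e^{(z-1)T[1]}$, and so
\[
e^{qT[1]}(h^\theta-1)\leq h^{1-\theta}(h^\theta-1)\leq h-1.
\]
On ${\cal B}_n$ only types of positive mass occur, and the last two bounds give,
for each such type $y$,
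\begin{equation}\label{key}
\frac{N_y}{n}\big(h(y)^\theta-1\big)\leq\theta\,\mu(y)\big(h(y)-1\big).
\end{equation}
Fix types for which ${\cal B}_n$ holds, and put $f_i=h(x_i)^\theta$. By
(\ref{key}) and (\ref{fix}),
\[
z^\theta\exp\Big\{\sum_{j\neq i}p_{ij}(f_j-1)\Big\}
\leq z^\theta e^{\theta T[h-1](x_i)}=f_i.
\]
Thus Lemma \ref{Lgraph} applies with $s=z^\theta$. Using (\ref{key}) once more,
we obtain, given the types,
\[
\EE z^{\theta C_1}\leq\sum_{i=1}^n f_i\leq n+n\theta\int_S(h-1)\,d\mu
\leq n\int_S h\,d\mu.
\]
Markov's inequality now yields
\[
\PP\{C_1\geq\alpha\log n\}\leq n^{1-\alpha\theta\log z}\int_S h\,d\mu
+\PP\{{\cal B}_n^c\}\rightarrow0.\qedhere
\]
\end{proof}

\subsubsection{The lower bound.}

Put
\[
b=\min\{1,\inf\kappa\}>0,\qquad \pi_k=\sum_{x\in S}\mu(x)\,\PP\{\X(x)\geq k\}.
\]
We first bound the probability of growing a piece of fixed size $k$. The bound
does not depend on the type of the starting vertex.

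\begin{lem}\label{Lblock}
Fix $k\geq1$ and $c<1-e^{-b\pi_k}$. With probability tending to one the types
are such that
\[
\PP\big\{|C_{U\cup\{v\}}(\{v\})|>k\ \big|\ x_1,\ldots,x_n\big\}\geq c
\]
for every vertex $v$ and every set $U\not\ni v$ of at least $n-n/\log n$ vertices.
\end{lem}

\begin{proof}
For $y\leq D$, let $\X_D(y)$ be the total progeny of $B_\kappa(y)$ after the
particles of types greater than $D$ are removed together with their descendants.
The event $\{\X(y)\geq k\}$ is witnessed by $k$ particles, so
\[
\pi_{k,D}:=\sum_{y\leq D}\mu(y)\,\PP\{\X_D(y)\geq k\}\uparrow\pi_k
\quad\mbox{as }D\rightarrow\infty.
\]
Fix $D$ with $1-e^{-b\pi_{k,D}}>c$. By (\ref{set}) there are
$\eta_n\rightarrow0$ such that, with probability tending to one,
$|N_y/n-\mu(y)|\leq\eta_n$ for all $y\leq D$. Fix such types. All error terms
below are uniform in these types, in $v$ and in $U$.

Remove from $U$ the vertices of types greater than $D$, and lower the
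probabilities of the edges at $v$ to $b/n$. This can only decrease the
probability in question. Explore the component of $v$ breadth first, revealing
all new neighbours of one vertex at each step, until the component is exhausted
or more than $k$ vertices are reached. There are at most $k$ steps. At each step,
given the past, the numbers of new neighbours of the types $y\leq D$ are
independent binomial variables with $n\mu(y)+o(n)$ trials. Their success
probabilities are $b/n$ at $v$, and $\kappa(x,y)/n$ at any other vertex, where
$x\leq D$ is its type. As only finitely many pairs $x,y$ are involved, these laws
are within total variation distance $o(1)$ of $Po(b\mu(y))$ and
$Po(\kappa(x,y)\mu(y))$, respectively.

Hence, with probability $1-o(1)$, the exploration can be coupled with that of a
branching process whose root has $Po(b\mu(y))$ children of each type $y\leq D$,
with independent progenies distributed as $\X_D(y)$. The number of these children
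whose progeny is at least $k$ is Poisson with mean $b\pi_{k,D}$, and one such
child suffices. The probability in question is therefore at least
$1-e^{-b\pi_{k,D}}-o(1)$, which exceeds $c$ for large $n$.
\end{proof}

\begin{theo}\label{Tlb}
If $0<\alpha<1/\log r_\kappa\leq\infty$, then
$\PP\{C_1\leq\alpha\log n\}\rightarrow0$.
\end{theo}

\begin{proof}
Choose $z>r_\kappa$ with $\alpha\log z<1$. There is a $k\geq1$ with
$b\pi_k>2z^{-k}$. Indeed, otherwise $\X(x)$ would be a.s.\ finite for almost all
$x$, and $\int h_s\,d\mu\leq\sum_k\pi_ks^k<\infty$ for all $1\leq s<z$, contrary
to $z>r_\kappa$. Fix this $k$. As $b\pi_k\leq1$, we have
\[
1-e^{-b\pi_k}\geq b\pi_k/2>z^{-k}.
\]
Fix types for which the conclusion of Lemma \ref{Lblock} holds with $c=z^{-k}$.

We reveal the graph by a sequence of searches. Initially all vertices are
\emph{unused}. A \emph{search} from $v$ marks $v$ as reached, and then tests, one
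at a time, the pairs formed by a vertex reached in this search and an unused
vertex. If the pair is an edge, the unused vertex is marked as reached. A reached
vertex counts as used from then on. The search \emph{succeeds}, and stops at
once, when it has reached $k$ vertices besides $v$. It fails if it runs out of
pairs before that. Thus it succeeds exactly when $|C_{U\cup\{v\}}(\{v\})|>k$,
where $U$ is the set of vertices other than $v$ that were unused at its start.

Put $m=\lceil\alpha\log n/k\rceil$. An \emph{attempt} consists of up to $m$
searches. The first starts from an unused vertex, and each later one starts from
the last vertex reached by its predecessor. The attempt is abandoned at the first
failure. If all $m$ searches succeed, we have found a connected set of
$km+1>\alpha\log n$ vertices. We make $M=\lfloor n/\log^3n\rfloor$ attempts in
turn. For large $n$ they use at most $M(km+1)\leq n/\log n$ vertices in total.

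No pair of unused vertices has been tested at any time. Also, because a
successful search stops at once, its last vertex has not been tested against any
vertex that is still unused. So at the start of every search all pairs inside
$U\cup\{v\}$ are untested. By Lemma \ref{Lblock}, the search succeeds with
probability at least $z^{-k}$, whatever the past. Each attempt therefore succeeds
with conditional probability at least $z^{-km}\geq z^{-k}n^{-\alpha\log z}$, and
all attempts fail with probability at most
\[
\exp\big\{-Mz^{-k}n^{-\alpha\log z}\big\}.
\]
This tends to zero, since $\alpha\log z<1$.
\end{proof}

\subsubsection{End of the proof.}

If $r_\kappa>1$, then Theorems \ref{Tub} and \ref{Tlb} give (\ref{main}). If
$r_\kappa=1$, then Theorem \ref{Tlb} applies to every $\alpha>0$, so
$C_1/\log n\stackrel{P}{\rightarrow}\infty$. The last assertion of
Theorem \ref{TB} follows from Theorem \ref{TA}. \hfill$\Box$

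\end{document}
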